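\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\mathbb {Z}}}
\newcommand{\rev}{{\operatorname{rev}}}
\newcommand{\dep}{{\operatorname{dep}}}
\newcommand{\diam}{{\operatorname{diam}}}

\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{Cayley graphs of the symmetric group with large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05A05, 05C25, 20B30, 68P10}
\keywords{Cayley graph, diameter, circular sorting, dihedral group, random permutation}

\begin{document}

\begin{abstract}
We exhibit three involutions generating $S_n$, with respect to which almost every
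permutation has length $(2/3+o(1))n^2$. This disproves the conjecture of Chervov
et al.\ that every undirected Cayley graph of $S_n$ has diameter at most $n^2/2+4n$.
The proof uses sharp bounds for sorting a circle up to rotation and reflection.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We construct cubic Cayley graphs of the symmetric group $S_n$ whose diameter is at
least $(2/3-o(1))n^2$. The question of how large the diameter of a connected Cayley
graph of $S_n$ can be is an old one. Babai's conjecture~\cite{BS} predicts a
polynomial upper bound, and Helfgott and Seress~\cite{HS} proved a quasipolynomial
one. No example of more than quadratic diameter is known; see~\cite{EMST}.
The standard quadratic examples share the same leading constant. The Coxeter
generators give diameter $\binom n2$. The cycle $(1,2,\dots,n)$, its inverse and the
transposition $(1,2)$ give diameter at least $\binom n2$ by a result of
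Antiufeev~\cite{An}, and at most $\binom n2+3n$ by~\cite{RL}.
After an extensive computer search for generating sets of maximal diameter, covering
$n\le 15$, Chervov et al.\ proposed the following refinement of Babai's conjecture.

\begin{conjecture}[\cite{Growth}]\label{conj:main}
Every connected undirected Cayley graph of $S_n$ has diameter at most $n^2/2+4n$.
\end{conjecture}

Let $n\ge5$, and let $S_n$ act on $\ZZ_n$. Denote by $m$ the largest integer not
exceeding $n/2$ that is coprime to $n$. Thus $m=(n-1)/2$ for odd $n$, and $m$ is
$n/2-1$ or $n/2-2$ for even $n$. Define $v\in\ZZ_n$ by $vm\equiv-1\pmod n$, so that
$v=2$ for odd $n$, and consider the three involutions
\[
    a(x)=1-x,\qquad b(x)=1-v-x,\qquad t=(0,1).
\]
The reflections $a$ and $b$ generate the dihedral group
$D=\{x\mapsto\pm x+\theta\}$, and therefore $a,b,t$ generate $S_n$.
Write $|\sigma|$ for the length of $\sigma\in S_n$ in these generators, and
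$\Gamma_n$ for their Cayley graph. Our main result is the following.

\begin{theorem}\label{t:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $n\ge5$ is odd and $-1$ is a square modulo $n$, then
\[
    \diam(\Gamma_n)\ge\frac{8n^2-33n+37}{12}.
\]
\item[(b)] As $n\to\infty$, all but $o(n!)$ of the permutations $\sigma\in S_n$ satisfy
\[
    |\sigma|=\frac23n^2+O\big(n^{3/2}\sqrt{\log n}\big).
\]
\item[(c)] For every $n\ge5$, $\diam(\Gamma_n)\le 7n^2/6+7n$.
\end{enumerate}
\end{theorem}

For $n=41$, part (a) gives diameter at least $1011$, whereas $n^2/2+4n=1004.5$.
By part (b), Conjecture~\ref{conj:main} fails for every sufficiently large $n$, and so
does any bound of the form $(1/2+o(1))n^2$. As far as we know, no undirected Cayley
graphs of $S_n$ with a leading constant above $1/2$ were previously known. (Directed
graphs, for which the constant $3/4$ appears in~\cite{Growth}, are a different matter.)
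By part (c), our examples are consistent with an upper bound of $O(n^2)$.

The proof goes through circular sorting. Place $n$ labeled tokens on the vertices of
the cycle $\ZZ_n$. An {\em adjacent swap} exchanges the tokens at the ends of an edge
$\{x,x+1\}$. Adin, Alon and Roichman~\cite{AAR} showed that
$\lfloor(n-1)^2/4\rfloor$ adjacent swaps suffice, and are sometimes necessary, to bring
the labels into clockwise order. We need the variant in which counterclockwise order
is also accepted; this is a model for circular genomes studied in~\cite{EGTF}.
Let $g(n)$ be the number of adjacent swaps needed in the worst case of this variant.

\begin{theorem}\label{t:dihedral}
For every $n\ge3$,
\[
    g(n)\le\frac{(n-1)(2n-1)}{12},
\]
with equality if $n$ is odd and $-1$ is a square modulo $n$. For general $n$,
$g(n)=n^2/6-O(n^{3/2}\sqrt{\log n})$.
\end{theorem}

A word in $a,b,t$ describes a sorting of this kind. Each letter $t$ performs one adjacent
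swap, and the letters $a,b$ change the edge on which it acts. The generators are chosen
so that passing from an edge to a neighboring edge takes about $n$ letters. A hard
permutation needs about $n^2/6$ swaps, and forces some token to cross about $n/2$
edges. The two costs are paid by different letters, so they add up to $n^2/6+n^2/2$.

We borrow several ideas from~\cite{AAR}. The main one is to compare two complementary
sortings whose total cost is easy to count. There, certain pairs of labels are inverted in
exactly one of two processes. Here, every triple of labels is wrongly oriented for
exactly one of the two targets, and a symmetry of the permutation makes the two costs
equal. The hard instances, namely multiplication by a unit of $\ZZ_n$ and a random
permutation tested against all rotations, are those used in~\cite{AAR} for sorting by
arbitrary swaps; see also~\cite{BBGGJ}. The description of a sorting by net displacements
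is due to Jerrum~\cite{Je}, and was developed further in~\cite{ZBSY}. A related effect of
the arithmetic of a generator on the speed of cards in a shuffle appears in~\cite{APW}.
All the proofs below are self-contained, apart from Azuma's inequality.

Section~\ref{sec:circle} gives a formula for the circular sorting time, and derives from it
the exact statements in Theorem~\ref{t:dihedral}. Parts (a) and (c) of
Theorem~\ref{t:main} are proved in Subsections~\ref{sec:word_lower}
and~\ref{sec:word_upper}. Subsection~\ref{sec:random} treats random permutations,
completes the proofs of both theorems, and gives an analogue for alternating groups.

\section{Sorting up to rotation and reflection}\label{sec:circle}

Throughout this section $n\ge3$, and token $i$ starts at vertex $i\in\ZZ_n$. For
$\pi\in S_n$, let $d(\pi)$ be the least number of adjacent swaps that bring every token $i$
to the vertex $\pi(i)+\theta$, for some common $\theta\in\ZZ_n$. Writing $-\pi$ for the
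permutation $i\mapsto-\pi(i)$, put
\[
    g(\pi):=\min\{d(\pi),d(-\pi)\},\qquad\text{so that}\qquad
    g(n)=\max_{\pi\in S_n}g(\pi).
\]

\subsection{A formula for the sorting time}\label{sec:formula}

A {\em lift} of $\pi$ is a map $w:\ZZ\to\ZZ$ such that $w(i+n)=w(i)+n$ and
$w(i)\equiv\pi(i)+\theta\pmod n$ for all $i$, with $\theta$ independent of $i$.
Every lift is a bijection. Its {\em displacements} $\delta_i:=w(i)-i$ depend only on
$i$ modulo $n$, and their sum over $i\in\ZZ_n$ is divisible by $n$. The lift is
{\em centered} if this sum is zero. Any lift can be centered by subtracting an integer
constant.

Unroll the cycle by placing a token $i$ on each integer $i$, and let a swap on
$\{x,x+1\}$ act on all the translates of this edge by multiples of $n$. Denote the current
position of token $i$ by $p(i)$. A sequence of swaps {\em realizes} $w$ if $p=w$ at its
end. Thus $d(\pi)$ is the least number of swaps realizing a centered lift of $\pi$.
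For $i\not\equiv j\pmod n$ let
\[
    k_{ij}:=\left\lfloor\frac{w(i)-w(j)}n\right\rfloor-\left\lfloor\frac{i-j}n\right\rfloor,
    \qquad\text{and put}\qquad
    L(w):=\sum_{0\le i<j<n}|k_{ij}|.
\]
The number $k_{ij}$ depends only on the residues of $i$ and $j$, and $k_{ji}=-k_{ij}$.
Call a swap {\em useful} if it exchanges tokens $i,j$ with $p(j)=p(i)+1$ and $w(i)>w(j)$.

The next lemma is the standard length formula for affine permutations;
see~\cite[\S8.3]{BB} and~\cite{Je,ZBSY}.

\begin{lemma}\label{l:length}
Let $w$ be a centered lift.
\begin{enumerate}
\item[(a)] Every sequence realizing $w$ has at least $L(w)$ swaps.
\item[(b)] Every maximal sequence of useful swaps realizes $w$, and has exactly $L(w)$ swaps.
\item[(c)] For every $i$, $\sum_{j\in\ZZ_n\setminus\{i\}}k_{ij}=\delta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $k_{ij}(p)$ like $k_{ij}$, with $p(i)-p(j)$ in place of $i-j$. It equals $k_{ij}$
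at the start, and vanishes when $p=w$. A swap that moves $i$ one step to the right,
past $j$, decreases $k_{ij}(p)$ by $1$ and changes nothing for the other unordered pairs
of residues. This proves (a).

If the swap is useful then $k_{ij}(p)\ge1$ before it, so $\sum_{i<j}|k_{ij}(p)|$ drops by $1$.
If there is no useful swap then $w\circ p^{-1}$ is an increasing bijection of $\ZZ$, hence a
translation. Both $w$ and $p$ have displacement sum zero, so $p=w$. This proves (b).

Finally, no swap changes $w(i)-p(i)-\sum_jk_{ij}(p)$. This quantity is zero at the end of the
sequence in (b), and therefore also at its start.
\end{proof}

Let $\rev(\pi)$ be the number of $3$-element subsets of $\ZZ_n$ whose cyclic orientation is
reversed by $\pi$. Let $Q(\pi)$ be the minimum of $\sum_{i\in\ZZ_n}\delta_i^2$ over the
centered lifts of $\pi$.

\begin{prop}\label{p:formula}
Every centered lift $w$ of $\pi$ satisfies
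\begin{equation}\label{eq:L}
    n\,L(w)\le\rev(\pi)+\sum_{i\in\ZZ_n}\delta_i^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:d}
    n\,d(\pi)=\rev(\pi)+Q(\pi).
\end{equation}
\end{prop}

\begin{proof}
For pairwise incongruent integers $\alpha,\beta,\gamma$, the sum
\[
    \left\lfloor\frac{\alpha-\beta}n\right\rfloor+
    \left\lfloor\frac{\beta-\gamma}n\right\rfloor+
    \left\lfloor\frac{\gamma-\alpha}n\right\rfloor
\]
is minus the sum of the three fractional parts. It is therefore $-1$ for one cyclic
orientation of $(\alpha,\beta,\gamma)$ modulo $n$, and $-2$ for the other. Consequently
\begin{equation}\label{eq:triple}
    |k_{ij}+k_{jh}+k_{hi}|=
    \begin{cases}
        1,&\text{if $\pi$ reverses the orientation of $\{i,j,h\}$;}\\
        0,&\text{otherwise.}
    \end{cases}
\end{equation}
Every antisymmetric $n\times n$ matrix satisfies
\[
    n\sum_{i<j}k_{ij}^2=\sum_{i<j<h}(k_{ij}+k_{jh}+k_{hi})^2+\sum_i\Big(\sum_{j\ne i}k_{ij}\Big)^2 .
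\]
Indeed, each $k_{ij}^2$ occurs $n-2$ times in the first sum on the right and twice in the second,
and each product $2k_{ij}k_{ih}$ occurs once in each of them, with opposite signs.
(This is the identity behind the classical count of circular triads in a
tournament~\cite{KBS}.) By~\eqref{eq:triple} and Lemma~\ref{l:length}(c),
\begin{equation}\label{eq:squares}
    n\sum_{i<j}k_{ij}^2=\rev(\pi)+\sum_i\delta_i^2 .
\end{equation}
Since $|k|\le k^2$ for integers, this gives~\eqref{eq:L}, and hence
$n\,d(\pi)\le\rev(\pi)+Q(\pi)$.

For the opposite inequality, choose a centered lift with $L(w)=d(\pi)$. We use the exchange
step of~\cite{Je} to show that $|k_{ij}|\le1$ for all $i,j$. Suppose that $k_{ij}\ge2$.
Subtract $n$ from $\delta_i$ and add $n$ to $\delta_j$, obtaining another centered lift.
This replaces $k_{ij}$ by $k_{ij}-2$ and, for every other $h$, replaces $k_{ih},k_{jh}$ by
$k_{ih}-1,k_{jh}+1$. By~\eqref{eq:triple},
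$k_{ih}\ge k_{jh}+k_{ij}-1\ge k_{jh}+1$, and so, by convexity,
\[
    |k_{ih}-1|+|k_{jh}+1|\le|k_{ih}|+|k_{jh}|.
\]
Thus $L$ decreases, a contradiction. Hence $|k_{ij}|=k_{ij}^2$ for our lift,
and~\eqref{eq:squares} gives $n\,d(\pi)\ge\rev(\pi)+Q(\pi)$.
\end{proof}

\subsection{Upper bound}\label{sec:circle_upper}

\begin{prop}\label{p:circle_upper}
For every $\pi\in S_n$,
\[
    d(\pi)+d(-\pi)\le\frac{(n-1)(2n-1)}{6}.
\]
\end{prop}

\begin{proof}
For each $\theta\in\ZZ_n$, consider the lift whose displacement $\delta_i$ is the representative
of $\pi(i)-i+\theta$ in $\{0,\dots,n-1\}$. As $\theta$ varies, each $\delta_i$ takes each of these
values once. The average of $\sum_i(\delta_i-\frac{n-1}2)^2$ over $\theta$ is therefore
$n(n^2-1)/12$. Replacing $\frac{n-1}2$ by the mean of the $\delta_i$ cannot increase this sum,
and amounts to centering the lift. Thus
\begin{equation}\label{eq:Q}
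    Q(\pi)\le\frac{n(n^2-1)}{12},
\end{equation}
and the same holds for $-\pi$. Every triple is reversed by exactly one of $\pi$ and $-\pi$, so
\begin{equation}\label{eq:complement}
    \rev(\pi)+\rev(-\pi)=\binom n3 .
\end{equation}
By~\eqref{eq:d}, $d(\pi)+d(-\pi)\le(n^2-1)/6+(n-1)(n-2)/6$, as required.
\end{proof}

The smaller of the two summands is at most half of their sum. This proves the inequality in
Theorem~\ref{t:dihedral}.

\begin{remark}
{\rm Combining \eqref{eq:d} and \eqref{eq:Q} with $\rev(\pi)\le\binom n3$ gives
$d(\pi)\le(n-1)^2/4$, which is the upper bound of~\cite{AAR}.}
\end{remark}

\subsection{Lower bound}\label{sec:circle_lower}

\begin{prop}\label{p:unit}
Let $n$ be odd, let $u^2\equiv-1\pmod n$, and let $\pi(x)=ux$. Then
\[
    g(\pi)=\frac{(n-1)(2n-1)}{12},
\]
and every lift of $\pi$ or of $-\pi$ has $\max_i|\delta_i|\ge(n-1)/2$.
\end{prop}

\begin{proof}
Since $(u-1)(u+1)\equiv-2$ and $n$ is odd, both $u-1$ and $-u-1$ are units. The displacements
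of a lift of $\pm\pi$ satisfy $\delta_i\equiv(\pm u-1)i+\theta$, so they are $n$ distinct integers.
It follows that $\max_i|\delta_i|\ge(n-1)/2$ and
\[
    \sum_i\delta_i^2\ge\sum_{|r|\le(n-1)/2}r^2=\frac{n(n^2-1)}{12}.
\]
Thus equality holds in~\eqref{eq:Q}, for both $\pi$ and $-\pi$.

A permutation and its inverse reverse the same number of triples, and here $\pi^{-1}=-\pi$.
By~\eqref{eq:complement}, $\rev(\pi)=\rev(-\pi)=\frac12\binom n3$. Now apply~\eqref{eq:d}.
\end{proof}

This proves the case of equality in Theorem~\ref{t:dihedral}.

\section{Sorting by three involutions}\label{sec:words}

From now on $n\ge5$, and permutations are composed from right to left. Let $c:=ab$, so that
$c(x)=x+v$. Since $v$ is a unit, the edges of the cycle can be listed as
\[
    e_j:=\{jv,\,jv+1\}\qquad(j\in\ZZ_n).
\]
Since $vm\equiv-1$, the two edges neighboring $e_j$ are $e_{j+m}$ and $e_{j-m}$.

Consider a word $\sigma=z_\ell\cdots z_1$ in the letters $a,b,t$. Let $h_s\in D$ be the product
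obtained from $z_s\cdots z_1$ by deleting the letters $t$, and let $\tau_s:=h_s^{-1}z_s\cdots z_1$.
If $z_s\in\{a,b\}$ then $\tau_s=\tau_{s-1}$. If $z_s=t$ then
\[
    \tau_s=(h_s^{-1}t\,h_s)\,\tau_{s-1},
\]
and $h_s^{-1}t\,h_s$ is the adjacent swap on the edge $h_s^{-1}\{0,1\}$. Call this edge
{\em active} at time $s$. The word therefore describes a sequence of adjacent swaps, one for
each letter $t$, which brings token $i$ to $\tau_\ell(i)$. As $\tau_\ell=h_\ell^{-1}\sigma$ with
$h_\ell\in D$, this sequence realizes a centered lift of $\sigma$ or of $-\sigma$.

Each letter $a$ or $b$ multiplies $h_s^{-1}$ on the right, and so moves it one step along the
cycle of length $2n$
\begin{equation}\label{eq:cycle}
    1,\ a,\ c,\ ca,\ c^2,\ c^2a,\ \dots,\ c^{n-1},\ c^{n-1}a .
\end{equation}
Because $a$ preserves $\{0,1\}$, the active edge is $e_j$ at both $c^j$ and $c^ja$.

\subsection{Lower bound}\label{sec:word_lower}

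\begin{prop}\label{p:word_lower}
For every $\sigma\in S_n$ there is a centered lift of $\sigma$ or of $-\sigma$ whose
displacements satisfy
\[
    |\sigma|\ge g(\sigma)+(2m-1)\big(\max_i|\delta_i|-1\big).
\]
\end{prop}

\begin{proof}
Take a shortest word for $\sigma$, and the lift realized by its swaps. The word contains at least
$g(\sigma)$ letters $t$.

The distance in the cycle~\eqref{eq:cycle} between $\{c^j,c^ja\}$ and $\{c^{j\pm m},c^{j\pm m}a\}$
is $2m-1$, since $m\le n-m$. Hence at least $2m-1$ letters from $\{a,b\}$ separate any two
swaps on neighboring edges.

Suppose that $\delta_i>0$; the case $\delta_i<0$ is symmetric. On the unrolled cycle, consider the
swaps by which token $i$ first reaches $i+1,i+2,\dots,i+\delta_i$. They occur in this order, and
consecutive ones are on neighboring edges. The $\delta_i-1$ intervals between them are disjoint,
so the word contains at least $(2m-1)(\delta_i-1)$ letters from $\{a,b\}$. Adding the two counts
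proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
For odd $n$ we have $2m-1=n-2$. Let $\pi$ be as in Proposition~\ref{p:unit}. By
Proposition~\ref{p:word_lower},
\[
    |\pi|\ge\frac{(n-1)(2n-1)}{12}+\frac{(n-2)(n-3)}2=\frac{8n^2-33n+37}{12}.\qedhere
\]
\end{proof}

This exceeds $n^2/2+4n$ whenever $n\ge41$. For $n=41$ one may take $\pi(x)=9x$.

\subsection{Upper bound}\label{sec:word_upper}

For a lift $w$ and integers $x,y$, let
\begin{align*}
    N^+(x,y)&:=|\{i\in\ZZ\,:\,i\le x,\ w(i)>y\}|,\\
    N^-(x,y)&:=|\{i\in\ZZ\,:\,i>x,\ w(i)\le y\}|.
\end{align*}
Define the {\em depth} $\dep(w)$ to be the maximum of $N^+(x,y)+N^-(x,y)$ over all $x,y$ for which
both terms are positive, and to be $0$ if there are no such $x,y$. The depth does not change
when a constant is added to $w$.

\begin{prop}\label{p:word_upper}
If $w$ is a centered lift of $\sigma$ or of $-\sigma$, then
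\[
    |\sigma|\le L(w)+(n+4)\,\dep(w)+3n .
\]
\end{prop}

\begin{proof}
We build a word in steps $j=0,1,2,\dots$. At the start of step $j$ the active edge is $e_j$. Apply
$t$ if the swap on $e_j$ is useful, and then apply $a$ and $b$. Every edge is examined during the
first $n$ steps. After an edge is examined, each of its two neighbors is examined within the
next $n-m$ steps.

We claim that $w$ is realized within
\[
    J:=n+(n-m)\,\dep(w)
\]
steps. The argument is the usual zero-one analysis of odd-even transposition sort;
see~\cite[\S5.3.4]{Knuth}.

Fix $y\in\ZZ$. On the unrolled cycle, call token $i$ {\em high} if $w(i)>y$, and {\em low} otherwise.
The pattern of highs and lows changes only when the examined edge has a high token on the left and
a low one on the right, and in that case the two are exchanged. At any time, let $U_1,U_2,\dots$ be
the high tokens from left to right, and $W_1,W_2,\dots$ the low tokens from right to left.
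Call $(r,s)$ {\em inverted} if $U_r$ is initially to the left of $W_s$. If $x$ is then the initial
position of $U_r$, we have $N^+(x,y)=r$ and $N^-(x,y)\ge s$. Hence $r+s\le\dep(w)$ for every
inverted pair.

We show, by downward induction on $r+s$, that for an inverted pair $U_r$ and $W_s$ cross within
\[
    n+(n-m)(\dep(w)-r-s)
\]
steps. As long as $U_r$ is to the left of $W_s$, they are adjacent exactly when $U_{r+1}$ is to the
right of $W_s$ and $W_{s+1}$ is to the left of $U_r$. Once adjacent, they stay in place until their
edge is examined, and then they cross. If neither $(r+1,s)$ nor $(r,s+1)$ is inverted, they are
adjacent at the start, and cross within $n$ steps. Otherwise they become adjacent when the last
inverted pair among these two crosses. That crossing takes place on a neighbor of the edge now
joining $U_r$ and $W_s$, so at most $n-m$ further steps are needed. This completes the induction.

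After $J$ steps, therefore, all low tokens precede all high ones, for every $y$. No useful swap
remains, and by Lemma~\ref{l:length}(b) we have realized $w$ with exactly $L(w)$ letters $t$.
The word constructed represents $h\sigma$ for some $h\in D$, and at most $n$ further letters
from $\{a,b\}$ cancel $h$. Its total length is at most $L(w)+2J+n$, and $2(n-m)\le n+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
Choose $\pi\in\{\sigma,-\sigma\}$ with $d(\pi)=g(\sigma)$, and a centered lift $w$ of $\pi$ that
attains $Q(\pi)$. By Propositions~\ref{p:formula} and~\ref{p:circle_upper},
$L(w)\le d(\pi)\le n^2/6$.

Let $\alpha$ and $\beta$ be the smallest and largest displacements of $w$. Then $\beta-\alpha\le n$,
since otherwise replacing them by $\alpha+n$ and $\beta-n$ would decrease the sum of squares.
If $N^+(x,y)$ and $N^-(x,y)$ are both positive, then $N^+(x,y)\le x+\beta-y$ and
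$N^-(x,y)\le y-\alpha-x$. Thus $\dep(w)\le n$, and Proposition~\ref{p:word_upper} gives the result.
\end{proof}

\subsection{Random permutations}\label{sec:random}

In this subsection $\sigma$ is uniformly distributed in $S_n$, and $\eta:=\sqrt{n\ln n}$. We use
the following standard concentration inequality, which goes back to Maurey~\cite{Maurey}.
If a real function $F$ on $S_n$ changes by at most $K$ when its argument is multiplied by a
transposition, then
\begin{equation}\label{eq:azuma}
    \Pr\big(|F(\sigma)-\mathbb{E}F|>3K\eta\big)\le2n^{-9/2}.
\end{equation}
This is Azuma's inequality for the martingale that exposes the values of $\sigma$ one at a time,
whose differences are bounded by $K$.

\begin{lemma}\label{l:random_lower}
With probability $1-o(1)$, we have $g(\sigma)\ge n^2/6-O(n\eta)$, and every lift of $\sigma$ or of
$-\sigma$ satisfies $\max_i|\delta_i|\ge n/2-O(\eta)$.
\end{lemma}

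\begin{proof}
The function $\rev$ has mean $\frac12\binom n3$, and~\eqref{eq:azuma} applies to it with $K=n^2$.
Together with~\eqref{eq:complement}, this shows that with probability $1-o(1)$
\begin{equation}\label{eq:rev}
    \rev(\pm\sigma)=n^3/12+O(n^2\eta).
\end{equation}
For a fixed sign and an arc $I\subseteq\ZZ_n$, the number of $i$ with $\pm\sigma(i)-i\in I$ has mean
$|I|$, and~\eqref{eq:azuma} applies with $K=2$. There are at most $2n^2$ such functions, so with
probability $1-o(1)$ each of them is at most $|I|+6\eta$.

Assume that these events hold. Take any lift of $\pm\sigma$, and let $\rho_1\le\dots\le\rho_n$ be the
numbers $|\delta_i|$ in increasing order. For the tokens with $|\delta_i|\le\rho_r$, the residues
$\pm\sigma(i)-i$ lie in an arc with at most $2\rho_r+1$ vertices. Hence $r\le2\rho_r+1+6\eta$ for
every $r$. This gives
\[
    \rho_n\ge n/2-O(\eta)\qquad\text{and}\qquad\sum_r\rho_r^2\ge n^3/12-O(n^2\eta).
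\]
The bound on $g(\sigma)$ now follows from~\eqref{eq:d} and~\eqref{eq:rev}.
\end{proof}

This completes the proof of Theorem~\ref{t:dihedral}.

\begin{lemma}\label{l:random_upper}
With probability $1-o(1)$, there is a centered lift $w$ of $\sigma$ with
$L(w)\le n^2/6+O(n\eta)$ and $\dep(w)\le n/2+O(\eta)$.
\end{lemma}

\begin{proof}
Let $w_0$ be the lift whose displacement $\delta_i$ is the representative of $\sigma(i)-i$ in
$\{0,\dots,n-1\}$, and let $w$ be obtained by centering it. Each $\delta_i$ is uniformly
distributed. The function $\sum_i(\delta_i-\frac{n-1}2)^2$ has mean $n(n^2-1)/12$,
and~\eqref{eq:azuma} applies to it with $K=n^2$. It is an upper bound for the sum of the squared
displacements of $w$. The estimate for $L(w)$ follows from~\eqref{eq:L} and~\eqref{eq:rev}.

We bound the depth using $w_0$. Put $q:=y-x$. The numbers $N^+(x,y)$ and $N^-(x,y)$ can both be
positive only if $1\le q\le n-2$. In this range, token $x-r$ with $r\ge0$ is counted by $N^+$ if
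$\delta_{x-r}>q+r$, and token $x+r$ with $r\ge1$ is counted by $N^-$ if $\delta_{x+r}\le q-r$. Therefore
\[
    \mathbb{E}\big(N^+(x,y)+N^-(x,y)\big)
    =\frac1n\left(\binom{n-q}2+\binom{q+1}2\right)\le\frac1n\binom n2<\frac n2 .
\]
Each of the two counts involves fewer than $n$ consecutive tokens, so~\eqref{eq:azuma} applies to it
with $K=2$. The counts depend only on $q$ and on $x$ modulo $n$, so there are at most $2n^2$ of them.
Thus $\dep(w)=\dep(w_0)\le n/2+12\eta$ with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Since $2m-1\ge n-5$, Proposition~\ref{p:word_lower} and Lemma~\ref{l:random_lower} give
\[
    |\sigma|\ge n^2/6+n^2/2-O(n\eta)
\]
with probability $1-o(1)$. Proposition~\ref{p:word_upper} and Lemma~\ref{l:random_upper} give the
matching upper bound.
\end{proof}

The constant $1/2$ is exceeded for alternating groups as well.

\begin{prop}\label{p:alternating}
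For $n\equiv1\pmod4$, the alternating group $A_n$ has a generating set of three involutions whose
Cayley graph has diameter at least $(7/12-o(1))n^2$.
\end{prop}

\begin{proof}
Take $a'(x)=3-x$, $b'(x)=1-x$ and $t'=(0,1)(2,3)$. A reflection of $\ZZ_n$ is a product of $(n-1)/2$
transpositions, so all three are even. We have $a'b'=c$. Writing $s_x=(x,x+1)$, the conjugates of
$t'$ by rotations are the elements $s_xs_{x+2}$. Since $n$ is odd, their telescoping products
include every $s_xs_y$, and these generate $A_n$.

The reflection $a'$ interchanges $e_0$ and $e_1$. As at the beginning of this section, a word in
$a',b',t'$ therefore describes a sequence of adjacent swaps, but now a letter $t'$ applied at $c^j$
or at $c^ja'$ swaps both $e_j$ and $e_{j+1}$. Between swaps on neighboring edges the index $j$ must
move a cyclic distance of at least $m-1$, which takes at least $2m-3$ letters from $\{a',b'\}$.
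The proof of Proposition~\ref{p:word_lower} now shows that a word for $\sigma$ has length at least
\[
    g(\sigma)/2+(2m-3)\big(\max_i|\delta_i|-1\big)
\]
for some centered lift of $\pm\sigma$. The conclusion of Lemma~\ref{l:random_lower} holds for all but
$o(n!)$ permutations, and in particular for some even $\sigma$. Its length is at least
$n^2/12+n^2/2-O(n\eta)$.
\end{proof}

Theorem~\ref{t:main} determines the typical distance in $\Gamma_n$ asymptotically, but it only places
the diameter between $(2/3-o(1))n^2$ and $(7/6+o(1))n^2$.

\begin{question}
Does $\diam(\Gamma_n)/n^2$ converge, and if so, to what limit? Are there connected undirected
Cayley graphs of $S_n$ with diameter greater than $n^2$ for infinitely many $n$?
\end{question}

\end{document}
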